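\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\F{{\mathbb{F}}}
\def\bF{{\overline{\mathbb{F}}}}
\def\V{{\mathbf{V}}}

\begin{document}

\title{Variety Evasive Sets by Rewriting Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dvir, Koll\'ar and Lovett that $k$ explicit polynomials have few common zeros on every affine variety of dimension $k$ and bounded degree. An induction on monomials replaces the theory of algebraic curves used in the original proof. We also obtain the sharper bound that those authors expected for their product construction.
\end{abstract}

\section{Introduction}\label{sec-intro}

A subset of $\F^n$ is {\em variety evasive} if no variety of dimension $k$ and degree at most $d$ contains many of its points. Dvir, Koll\'ar and Lovett \cite{DKL} constructed large explicit sets of this kind over finite fields. Their main theorem (Theorem~\ref{thm-basic} below) gives $k$ linear combinations of powers of the variables that have only finitely many common zeros on any such variety, even over the algebraic closure. In this note we give a simpler proof of that theorem, with the same hypotheses and the same bound, in every characteristic.

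The case $d=1$ is due to Dvir and Lovett \cite{DL}, who showed that finitely many monomials span all polynomial functions on the solution set. For general $d$, the proof in \cite{DKL} takes a different route, going back to \cite{KRS}. It finds a curve in the solution set, passes to a non-singular projective model, and expands the coordinates in Laurent series at a point at infinity. Guo, Volk, Jalan and Zuckerman \cite{GVJZ} extended the theorem by adapting that proof, and we know of no other proof. More recent work gets better parameters from different constructions, which are either non-explicit \cite{LNZ} or for $d=1$ \cite{BCC}.

Our starting point is that the spanning approach of \cite{DL} works in every degree, provided we choose the equation to apply separately for each monomial. If the monomial has more than $k$ large exponents, an equation of the variety lowers its weight. If it has at most $k$, one of the explicit equations creates an additional large exponent without changing the weight, unless all exponents are already bounded. This dichotomy (Lemma~\ref{lem-rewrite}) uses only linear algebra and one congruence. Beyond the definitions of dimension and degree, the only geometry we need is B\'ezout's inequality, which is used, as in \cite{DKL}, to count the solutions once they are known to be finite in number.

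\paragraph{Organization:} Section~\ref{sec-statements} states the results. The entire proof of the main theorem is in Sections~\ref{sec-lemmas} and~\ref{sec-proof}. Section~\ref{sec-product} treats the product construction and Section~\ref{sec-finite} passes to finite fields. In Section~\ref{sec-compare} we compare the proof with earlier ones and list the ideas borrowed from them. Section~\ref{sec-noether} shows that the same argument gives the extension of \cite{GVJZ}.

\section{The Construction Over the Algebraic Closure}\label{sec-statements}

Fix a field $\F$ with algebraic closure $\bF$. A {\em variety} is the common zero set $\V(g_1,\ldots,g_s) \subset \bF^n$ of some polynomials over $\bF$. A matrix with $k$ rows and at least $k$ columns is {\em $k$-regular} if any $k$ of its columns are linearly independent.

We recall the standard notions of dimension and degree \cite[Sections I.1 and I.7]{Har}. The dimension $r$ of an irreducible variety $Z$ is the transcendence degree of its function field. Its degree is defined by
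\begin{equation}\label{eq-degree}
\dim \{ p|_Z \,:\, p \in \bF[x_1,\ldots,x_n],\ \deg(p) \le t \} = \deg(Z) \cdot \frac{t^r}{r!} + O(t^{r-1}) \qquad (t \to \infty),
\end{equation}
the left side being the Hilbert function of the projective closure of $Z$. As in \cite{DKL}, a reducible variety has the largest dimension of its components and the sum of their degrees. In particular, the degree of a finite set is its size. B\'ezout's inequality \cite[Theorem 1]{Hei} gives, for any variety $V$ and non-constant polynomial $f$,
\begin{equation}\label{eq-bezout}
\deg(V \cap \V(f)) \le \deg(V) \cdot \deg(f).
\end{equation}

The main theorem, which we prove in Section~\ref{sec-proof}, is the following.

\begin{thm}[{\cite[Theorem 2.1]{DKL}}]\label{thm-basic}
Suppose that $1 \le k \le n$ and $d \ge 1$, that $A \in \F^{k \times n}$ is $k$-regular, and that $d_1 > \cdots > d_n$ are pairwise coprime integers larger than $d$. Put
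$$
f_i = \sum_{j=1}^n A_{i,j}\, x_j^{d_j} \quad (i \in [k]), \qquad U = \V(f_1,\ldots,f_k) \subset \bF^n.
$$
If $V \subset \bF^n$ is a variety of dimension at most $k$ and degree at most $d$, then $V \cap U$ is finite and
$$
|V \cap U| \le d \cdot d_1 \cdots d_k.
$$
\end{thm}

To get a bound independent of $n$, one splits the coordinates into blocks and applies the construction to each block. We prove the resulting statement in Section~\ref{sec-product}.

\begin{thm}\label{thm-product}
Let $U \subset \bF^m$ be the variety of Theorem~\ref{thm-basic} in $m \ge k$ variables, and let $n$ be a multiple of $m$. If $V \subset \bF^n$ is a variety of dimension at most $k$ and degree at most $d$, then the Cartesian power $U^{n/m}$ satisfies
$$
|V \cap U^{n/m}| \le d \cdot d_1^k.
$$
\end{thm}

The bound in \cite[Theorem 2.2]{DKL} is $d^{k+1}(d_1 \cdots d_k)^k$. When the exponents are the first $m$ primes after $d$, that bound is $(d+m)^{O(k^2)}$. Theorem~\ref{thm-product} gives $(d+m)^{O(k)}$, as suspected there.

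\section{Two Elementary Lemmas}\label{sec-lemmas}

A {\em relation} on a set $X \subset \bF^n$ is a non-zero polynomial over $\bF$ that vanishes on $X$. We write $x^\alpha$ for $x_1^{\alpha_1} \cdots x_n^{\alpha_n}$.

\subsection{A lemma on rewriting monomials}

\begin{lem}\label{lem-rewrite}
Let $U$ be as in Theorem~\ref{thm-basic} and let $X \subset U$ be any subset. If every $k+1$ of the coordinates satisfy a relation on $X$ of degree at most $d$, then $X$ is finite.
\end{lem}

\begin{proof}
View polynomials as functions on $X$, and let $M$ be the linear span of the finitely many monomials $x^\alpha$ with $\alpha_j < 2d_j$ for all $j$. We claim that $M$ contains every monomial. Since polynomials take arbitrary values on any finite set, this gives $|X| \le \dim(M)$.

Suppose the claim fails. Define the {\em weight} of $x^\alpha$ to be $\sum_j \alpha_j/d_j$, a non-negative multiple of $1/(d_1 \cdots d_n)$. Among the monomials outside $M$ of least weight, choose $x^\alpha$ so that
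$$
J = \{ j \,:\, \alpha_j \ge d_j \}
$$
has as many elements as possible.

\medskip\noindent{\bf Case 1: $|J| > k$.} Take a relation $g$ of degree at most $d$ in the variables indexed by $J$. Its monomials have distinct weights. Indeed, suppose that $x^\beta$ and $x^\gamma$ occur in $g$ and $\sum_j (\beta_j - \gamma_j)/d_j = 0$. Multiplying by $d_1 \cdots d_n$ and using coprimality shows that $d_j$ divides $\beta_j - \gamma_j$ for each $j$. As $|\beta_j - \gamma_j| \le d < d_j$, we get $\beta = \gamma$.

Let $x^\beta$ be the heaviest monomial of $g$. It divides $x^\alpha$, because $\alpha_j > d$ for all $j \in J$. The equation $x^{\alpha - \beta} g = 0$ therefore expresses $x^\alpha$ as a linear combination of lighter monomials. These lie in $M$, a contradiction.

\medskip\noindent{\bf Case 2: $|J| \le k$.} Since $x^\alpha \notin M$, some $j \in J$ has $\alpha_j \ge 2d_j$. The columns of $A$ indexed by $J$ are independent, so some linear combination of the rows is $1$ at $j$ and $0$ on the rest of $J$. The same combination of the equations $f_i = 0$ has the form
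\begin{equation}\label{eq-exchange}
x_j^{d_j} = \sum_{\ell \notin J} c_\ell\, x_\ell^{d_\ell}.
\end{equation}
Substitute this for one factor $x_j^{d_j}$ of $x^\alpha$. Each resulting monomial has the same weight as $x^\alpha$. Its exponent of $x_j$ is still at least $d_j$, so its set of large exponents is $J \cup \{\ell\}$. By the choice of $J$ all these monomials lie in $M$, again a contradiction.
\end{proof}

\subsection{A lemma on relations between coordinates}

The required relations come from a dimension count.

\begin{lem}\label{lem-relation}
Let $V \subset \bF^n$ be a non-empty variety and let $J \subset [n]$ have size larger than $\dim(V)$. Then the coordinates indexed by $J$ satisfy a relation on $V$ of degree at most $\deg(V)$.
\end{lem}

\begin{proof}
Relations on the components can be multiplied together, so assume that $V$ is irreducible, of dimension $r$. Take a maximal subset of $J$ whose coordinates are algebraically independent on $V$, and extend it to a maximal such subset $B$ of $[n]$. Then $|B| = r$, so there is some $j \in J \setminus B$.

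Let $g$ be the minimal polynomial of $x_j$ over $\bF(x_i : i \in B)$, scaled so that its coefficients are polynomials with no common factor. By Gauss's lemma, the polynomials in the $r+1$ variables indexed by $B \cup \{j\}$ that vanish on $V$ are exactly the multiples of $g$. By the choice of $B$, some non-zero multiple involves only variables indexed by $J$. Hence so does $g$.

Put $e = \deg(g)$. For large $t$, the polynomials of degree at most $t$ in these $r+1$ variables give a space of functions on $V$ of dimension
$$
\binom{t+r+1}{r+1} - \binom{t-e+r+1}{r+1} = e \cdot \frac{t^r}{r!} + O(t^{r-1}).
$$
Comparing with \eqref{eq-degree} gives $e \le \deg(V)$.
\end{proof}

\section{Proof of Theorem~\ref{thm-basic}}\label{sec-proof}

By Lemma~\ref{lem-relation}, the set $X = V \cap U$ satisfies the hypothesis of Lemma~\ref{lem-rewrite}, so it is finite. Row operations on $A$ preserve $U$, so we may take the first $k$ columns of $A$ to be the identity matrix. Then $\deg(f_i) = d_i$, and $k$ applications of \eqref{eq-bezout} give $|X| = \deg(X) \le d \cdot d_1 \cdots d_k$. \qed

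\section{Proof of Theorem~\ref{thm-product}}\label{sec-product}

Let $X = V \cap U^{n/m}$. Its projection to any one block of coordinates is a subset of $U$. Lemma~\ref{lem-relation}, applied to $V$ and to sets $J$ inside that block, shows that this subset satisfies the hypothesis of Lemma~\ref{lem-rewrite}. So every such projection is finite, and hence so is $X$.

We count its points by an argument of Heintz and Schnorr \cite{HS}, which is the source of the improved bound. For a variety $W$ put
$$
\mu(W) = \sum_Z \deg(Z) \cdot d_1^{\dim(Z)},
$$
where $Z$ runs over the irreducible components of $W$. Intersecting with $\V(f)$, where $1 \le \deg(f) \le d_1$, cannot increase $\mu$. Indeed, a component $Z$ on which $f$ vanishes is unchanged. Any other component $Z$ is replaced by components of smaller dimension, whose degrees add up to at most $d_1 \deg(Z)$ by \eqref{eq-bezout}. Imposing the equations of $U^{n/m}$ one at a time, we get $|X| = \mu(X) \le \mu(V) \le d \cdot d_1^k$. \qed

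\section{The Construction Over Finite Fields}\label{sec-finite}

The passage to finite fields is the one in \cite{DL,DKL}. We record its outcome with the improved bound.

\begin{cor}
In Theorem~\ref{thm-product}, suppose that $\F$ has $q$ elements and that $k$ of the exponents $d_j$ are coprime to $q-1$. Then $S = U^{n/m} \cap \F^n$ has $q^{(1-k/m)n}$ points. A variety of dimension at most $k$ and degree at most $d$ contains at most $d \cdot d_1^k$ of them, and at most $d \cdot d_1 \cdots d_k$ if $m = n$.
\end{cor}

\begin{proof}
Let $J$ index those $k$ exponents. In one block, assign arbitrary values in $\F$ to the coordinates outside $J$. By regularity, the equations $f_i = 0$ prescribe a unique value in $\F$ for each $x_j^{d_j}$ with $j \in J$. These power maps permute $\F$, so $|U \cap \F^m| = q^{m-k}$. The intersection bounds are those of the two theorems.
\end{proof}

\section{Comparison With Earlier Proofs}\label{sec-compare}

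The finiteness proof in \cite{DKL} has three parts. The first is a lemma on Laurent series. It needs a curve inside a positive-dimensional variety, a point of that curve at infinity, a non-singular model, and an embedding of a local ring into power series. The second is a lemma on projections, deduced from results on the image of a variety and on the degree of that image. The third compares orders of poles. In our proof the first part disappears, and no existence theorem, such as the Nullstellensatz or the extension of valuations, is invoked in its place. The second part becomes the count in Lemma~\ref{lem-relation}, and the third becomes Lemma~\ref{lem-rewrite}.

Several ingredients are borrowed. The statement of Lemma~\ref{lem-relation} is classical, and its use for this problem is from \cite{DKL}. So are the congruence in Case~1, applied there to orders of poles, and the final use of B\'ezout's inequality. Weights proportional to $1/d_j$ and finiteness by a spanning set of monomials both appear in \cite{DL}. The substitution in Case~2 is modelled on the standard proof that squarefree monomials span a Stanley--Reisner ring modulo a linear system of parameters (see \cite{KK} and \cite[Section III.2]{Sta}).

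What we add is the way these steps fit together. The argument of \cite{DL} parametrizes a subspace by one fixed set of $k$ coordinates, which is impossible for a general variety. Letting $J$ vary with the monomial removes the need for any parametrization, by linear functions or by series.

\section{Connection to Noether Normalization}\label{sec-noether}

It is shown in \cite[Section 11]{GVJZ} that the construction gives an explicit Noether normalization: the map $(f_1,\ldots,f_k) : V \to \bF^k$ is a finite morphism. Our induction proves this too, with explicit generators.

\begin{cor}
In the setting of Theorem~\ref{thm-basic}, the monomials $x^\alpha$ with $\alpha_j < 2d_j$ for all $j$ generate the coordinate ring of $V$ as a module over $\bF[f_1,\ldots,f_k]$.
\end{cor}

\begin{proof}
Repeat the induction of Lemma~\ref{lem-rewrite} with functions on $V$, taking $M$ to be the module generated by these monomials. Case~1 is unchanged, with $g$ supplied by Lemma~\ref{lem-relation}. In Case~2 the right side of \eqref{eq-exchange} gains a linear combination of the $f_i$. The substitution then produces additional scalar multiples of $f_i \cdot x^\alpha / x_j^{d_j}$. These lie in $M$ because $x^\alpha / x_j^{d_j}$ is lighter than $x^\alpha$.
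\end{proof}

A finite morphism has closed image and preserves dimension. So when $\dim(V) = k$ the map is onto, and the finite set $V \cap U$ of Theorem~\ref{thm-basic} is also non-empty.

\end{document}
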